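\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Qc}{\textsf{Q}-calculus}
\newcommand{\Qr}{\mathcal{Q}}
\newcommand{\Hs}[1]{\mathcal{H}(#1)}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\new}[1]{\mathtt{new}(#1)}
\newcommand{\bg}{\mathord{!}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\rl}[1]{\mathsf{#1}}
\newcommand{\lb}{\mathsf{l.}\beta}
\newcommand{\qb}{\mathsf{q.}\beta}
\newcommand{\cb}{\mathsf{c.}\beta}
\newcommand{\pto}{\Rightarrow}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\suc}{\mathit{succ}}

\title{Quantum Lambda Terms and Circuit Families:\\ A Short Proof of the Equivalence}
\author{Claude}
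\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dal Lago, Masini and Zorzi that their
untyped quantum $\lambda$-calculus is computationally equivalent to finitely
generated quantum circuit families. Circuits are obtained from terms by one
symbolic run, and terms from circuits by the combinators
$\mathbf B,\mathbf C,\mathbf I$ and Kleene's enumerator. Standardization is not
used, and neither is confluence of the full calculus, which fails for the rules
as originally printed.
\end{abstract}

\section{Introduction}

Quantum algorithms are usually presented as families of circuits, one for each
input length, produced by a classical machine. The quantum $\lambda$-calculi of
van Tonder~\cite{vT04} and of Selinger and Valiron~\cite{SV06} describe an
algorithm by a single higher-order program instead. \emph{Do the two
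descriptions have the same power?} Dal Lago, Masini and
Zorzi~\cite{DMZ07,DMZ09} introduced the \Qc, an untyped language without
measurement, and answered the question positively for it.

\paragraph{Dal Lago, Masini and Zorzi's Approach.}
Their argument passes through subject reduction, a confluence theorem that counts
steps, the coincidence of weak and strong normalization, and a standardization
theorem which sorts a computation into three phases. The circuit is read off the
last phase. For the converse they develop numerals, iterators and permutations
of lists inside the linear calculus. Our definitions and comparisons refer to
the preprint~\cite{DMZ07}, where the equivalence is Theorems~4 and~5. The
journal version is~\cite{DMZ09}, and~\cite{Zor16} is a later account.

\paragraph{Later Approaches.}
Faggian, Lopez and Valiron~\cite{FLV25} study rewriting in a related calculus
without tuple patterns or commutative rules. Building on Simpson~\cite{Sim05},
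they express linearity by counting occurrences and prove a diamond property for
surface reduction. We use both ideas. Recording gates instead of executing them
is the operational semantics of Proto-Quipper~\cite{Ros15}. Chardonnet, Dal Lago,
Hoshino and Pistone~\cite{CDHP26} discuss this method and its cost when they
compile typed terms with measurement. We know of no shorter proof of the
equivalence in this literature.

\paragraph{The Present Proof.}
There are three steps.
\begin{itemize}
\item \emph{Commutative steps have no effect on the list of qubits that a term
returns.} The other steps satisfy the diamond property. So one reduction to a
list determines the outcome of all reductions, and we may choose the order of
evaluation.
\item \emph{A term yields a circuit family} when it is run on symbolic bits.
That inputs of equal length admit the same steps was observed in~\cite{DMZ07}.
We apply this to the whole computation, so no phases are needed.
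\item \emph{A circuit family yields a term} because each circuit is an
applicative combination of finitely many fixed terms, and the ordinary
$\lambda$-calculus can generate any computable sequence of such combinations.
\end{itemize}
The tools of the last step are classical: bracket abstraction for linear terms
(see~\cite{AHS02}), Girard's translation~\cite{Gir87} and Kleene's
enumerator~\cite{Kle36}. Our contribution is their use here, together with
Lemma~\ref{lem:comm}. The only results taken without proof are two textbook
facts about the pure $\lambda$-calculus.

The rest is arranged as follows:
\begin{itemize}
\item Section~2 fixes notation and states those two facts;
\item Sections~3 and~4 recall the calculus and prove that results are unique;
\item Section~5 proves the equivalence;
\item Section~6 shows that the full calculus is not confluent.
\end{itemize}

\section{Mathematical Structures}

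\subsection{Quantum Registers}
For a finite set $\mathcal V$ of \emph{quantum variables}, $\Hs{\mathcal V}$ is
the Hilbert space with orthonormal basis
$\ket{r_1\mapsto c_1,\dots,r_m\mapsto c_m}$, where
$\mathcal V=\{r_1,\dots,r_m\}$ and $c_i\in\{0,1\}$. A \emph{register} is a unit
vector in it. The initial register is $1\in\Hs\emptyset=\mathbb C$.

A \emph{gate} of arity $a\geq1$ is a unitary operator on $\mathbb C^{2^a}$,
taken from a fixed supply of named gates. (In~\cite{DMZ07} these are the
computable operators; the choice will not matter.) For distinct
$q_1,\dots,q_a\in\mathcal V$, the operator $U_{q_1,\dots,q_a}$ applies $U$ to
these qubits, in this order, and is the identity on the others. Gates on
disjoint qubits commute with each other and with the addition of a fresh qubit.

\subsection{Pure Lambda Terms}
The letter $e$ ranges over terms of the ordinary untyped $\lambda$-calculus,
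called \emph{pure terms}.

\begin{fact}[Head normalization]\label{fact:head}
If $e=_\beta x\,e_1\cdots e_j$ with $x$ a variable, then head reduction leads
from $e$ to a term $x\,e'_1\cdots e'_j$ with $e'_i=_\beta e_i$ for all $i$.
\end{fact}

\begin{fact}[Kleene]\label{fact:kleene}
There are closed pure terms $\zero$ and $\suc$ with the following property,
where $\overline 0=\zero$ and $\overline{n+1}=\suc\ \overline n$. For every
computable sequence $(e_n)$ of closed pure terms there is a closed pure term
$G$ such that $G\,\overline n=_\beta e_n$ for all $n$.
\end{fact}

Fact~\ref{fact:head} is the head normalization theorem combined with the
Church--Rosser theorem. In Fact~\ref{fact:kleene}, $G$ is Kleene's enumerator
composed with a term that defines the G\"odel number of $e_n$.
See~\cite[Chapters 3, 6 and 8]{Bar84}.

\section{The \Qc}

\subsection{Terms}
Let $x$ range over classical variables, $r$ over quantum variables and $U$ over
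gate symbols. Patterns and terms are
\begin{align*}
\pi&::=x\mid\tup{x_1,\dots,x_a},\\
M&::=x\mid r\mid 0\mid 1\mid U\mid \bg M\mid\new M\mid MM\mid
\tup{M_1,\dots,M_a}\mid\lambda\bg x.M\mid\lambda\pi.M,
\end{align*}
where $a\geq2$ and the variables of a pattern are distinct. We read $\tup M$ as
$M$, so that unary gates can be applied. Terms are taken up to
$\alpha$-conversion, and $\mathbf Q(M)$ is the set of quantum variables of $M$.
Lists are encoded by
\[
[\,]=\lambda\bg x.\lambda\bg y.y,\qquad
[M_1,\dots,M_n]=\lambda\bg x.\lambda\bg y.x\,M_1\,[M_2,\dots,M_n].
\]

\subsection{Judgements and Well-Formed Terms}
An environment $\Gamma$ consists of patterns, quantum variables and banged
variables $\bg x$, with no name repeated. We write $\bg\Delta$ for an
environment of banged variables. The rules of~\cite{DMZ07}, with $c$ a bit or a
gate symbol, are
\begin{gather*}
\frac{}{\vdash c}\qquad\frac{}{r\vdash r}\qquad\frac{}{x\vdash x}\qquad
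\frac{\Gamma\vdash M}{\Gamma,\bg x\vdash M}\qquad
\frac{\Gamma,\bg x,\bg y\vdash M}{\Gamma,\bg z\vdash M\{z/x,z/y\}}\qquad
\frac{\Gamma,x\vdash M}{\Gamma,\bg x\vdash M}\\[1ex]
\frac{\bg\Delta\vdash M}{\bg\Delta\vdash\bg M}\qquad
\frac{\Gamma,x_1,\dots,x_a\vdash M}{\Gamma,\tup{x_1,\dots,x_a}\vdash M}\qquad
\frac{\Gamma_1\vdash M_1\ \cdots\ \Gamma_a\vdash M_a}
     {\Gamma_1,\dots,\Gamma_a\vdash\tup{M_1,\dots,M_a}}\\[1ex]
\frac{\Gamma\vdash M}{\Gamma\vdash\new M}\qquad
\frac{\Gamma,\pi\vdash M}{\Gamma\vdash\lambda\pi.M}\qquad
\frac{\Gamma,\bg x\vdash M}{\Gamma\vdash\lambda\bg x.M}\qquad
\frac{\Gamma_1\vdash M\quad\Gamma_2\vdash N}{\Gamma_1,\Gamma_2\vdash MN}
\end{gather*}
A term is \emph{well formed} if $\mathbf Q(M)\vdash M$, and \emph{closed} if it
has neither free classical variables nor quantum variables. A position is on the
\emph{surface} of $M$ if it is under no $\bg$ of $M$. A variable is
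\emph{linear in} $M$ if it has exactly one free occurrence in $M$, and that
occurrence is on the surface.

\begin{lemma}\label{lem:wf}
$\Gamma\vdash M$ is derivable iff (a) all free classical variables and all
quantum variables of $M$ appear in $\Gamma$; (b) the unbanged variables of
$\Gamma$ are linear in $M$; (c) in each subterm $\lambda\pi.P$, the variables of
$\pi$ are linear in $P$.
\end{lemma}
\begin{proof}
Each rule preserves (a)--(c). Conversely, use induction on the size of $M$,
after splitting the tuple patterns of $\Gamma$ into variables. A variable or
constant is derived from an axiom by dereliction and weakening. Abstractions and
$\mathtt{new}$ use their own rules. If $M=\bg P$, then $\Gamma$ is entirely
banged by (b), so promotion applies. For an application or a tuple, give each
unbanged variable to the component where it occurs, give each component a
renamed copy of the banged variables, and then contract the copies.
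\end{proof}

\section{Computations}

A \emph{configuration} is a pair $[\Qr,M]$, with $M$ well formed and $\Qr$ a
register in $\Hs{\mathbf Q(M)}$, up to bijective renaming of quantum variables.
(In~\cite{DMZ07} the register may have further qubits. By Lemma~\ref{lem:sr}
none arise from an empty register.)

Call a term $(\lambda\pi.P)N$ a \emph{binding}. Say that $N$ \emph{matches}
$\pi$ if $\pi$ is a variable, or if $N$ is a tuple of quantum variables as long
as the tuple $\pi$. The \emph{proper} rules are
\[
\begin{array}{lll}
\lb,\ \qb&(\lambda\pi.P)N\to P\{N/\pi\}&\text{if $N$ matches $\pi$;}\\
\cb&(\lambda\bg x.P)\,\bg N\to P\{N/x\};\\
\rl{new}&\new c\to r&\text{$c\in\{0,1\}$, $r$ fresh; $\Qr$ becomes $\Qr\otimes\ket{r\mapsto c}$;}\\
\rl{Uq}&U\tup{q_1,\dots,q_a}\to\tup{q_1,\dots,q_a}&
\text{$U$ of arity $a$; $\Qr$ becomes $U_{q_1,\dots,q_a}\Qr$.}
\end{array}
\]
Here the $q_i$ are quantum variables. The first rule is called $\lb$ when $\pi$
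is a variable and $\qb$ otherwise. The two \emph{commutative} rules are
\[
F[(\lambda\pi.P)N]\to(\lambda\pi.F[P])N,\qquad
F=L\,[\cdot]\ \ (\rl{l.cm})\quad\text{or}\quad F=[\cdot]\,L\ \ (\rl{r.cm}),
\]
where no variable of $\pi$ is free in $L$. Only $\rl{new}$ and $\rl{Uq}$ change
the register.

Rules apply at every surface position, and ``redex'' always means a surface
redex.\footnote{This is the closure prescribed in the text of~\cite{DMZ07}. The
figure there omits the contexts $\lambda\bg x.[\cdot]$ and $\new{[\cdot]}$, which
are explicit in~\cite{DMZ11}.} We write $\to$ for any step and $\pto$ for a proper
step. We write $C\Downarrow D$ if $C\to^*D$ and $D$ is normal. Sequences of
$\lb$ and $\cb$ steps will also be written on bare, possibly open, terms. They
are stable under substitution.

\subsection{Subject Reduction}
By Lemma~\ref{lem:wf}(c), a $\beta$-step neither copies nor discards anything on
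the surface:
\begin{itemize}
\item[$(\dagger)$] if a surface subterm lies in the body of the abstraction of a
$\beta$-redex, or in the argument of an $\lb$-redex, then it leaves exactly one
instance in the contractum, and this instance is on the surface.
\end{itemize}

\begin{lemma}\label{lem:sr}
Reduction preserves well-formedness. It preserves $\mathbf Q(M)$, except that a
$\rl{new}$ step adds its fresh variable.
\end{lemma}
\begin{proof}
We check the conditions of Lemma~\ref{lem:wf}. No step frees a classical
variable. The rules $\lb$ and $\qb$ move each substituted term to exactly one
surface position. The rule $\cb$ copies or discards only a term under $\bg$.
Such a term contains no quantum variable and no variable bound by a $\lambda\pi$
outside it, and its own abstractions are copied intact. The other rules copy and
discard no variable, and move nothing under a $\bg$.
\end{proof}

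\subsection{Uniqueness of Results}
A \emph{result} is a configuration $[\Qr,[r_1,\dots,r_m]]$. It is normal and
contains no binding. We always name its qubits in the order of the list, which
determines $\Qr$.

The first lemma is the usual step-counting consequence of the diamond
property, which goes back to Newman~\cite{New42}.

\begin{lemma}\label{lem:diamond}
Let $V$ be a result. If $C\pto^kV$ and $C\pto D$, then $k\geq1$ and
$D\pto^{k-1}V$.
\end{lemma}
\begin{proof}
Two distinct proper redexes can be contracted in either order, in two steps,
with the same outcome. If they are disjoint, they share no quantum variable, so
their effects on the register commute (choose distinct fresh names). If they are
nested, the outer one is a $\beta$-redex and the inner one is in a position
covered by $(\dagger)$. Each then survives the contraction of the other exactly
once. The two final terms agree because contraction commutes with substitution,
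and only the inner step can affect the register.

Now use induction on $k$. Since $V$ is normal, $k\geq1$, so
$C\pto E\pto^{k-1}V$ for some $E$. If $E=D$ we are done. Otherwise $D\pto E'$
and $E\pto E'$ for some $E'$. The induction hypothesis gives $E'\pto^{k-2}V$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $V$ be a result and let $C\to D$ be a commutative step. Then $C\pto^kV$ iff
$D\pto^kV$.
\end{lemma}
\begin{proof}
Write $C=[\Qr,S[X]]$ and $D=[\Qr,S[Y]]$, where the hole of $S$ is on the surface
and
\[
X=F[(\lambda\pi.P)N],\qquad Y=(\lambda\pi.F[P])N.
\]
We use induction on $k$. Both terms contain a binding, so the case $k=0$ is
clear. Let $k\geq1$. In each of the following cases there are steps $C\pto C'$
and $D\pto D'$ such that $C'=D'$ or $C'\to D'$ is commutative.
\begin{enumerate}
\item \emph{$N$ matches $\pi$.} Contracting the binding gives
$S[F[P\{N/\pi\}]]$ on both sides.
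\item \emph{$N$ contains a proper redex.} Contract it on both sides.
\item \emph{$S[X]$ or $S[Y]$ has a proper redex whose root is in $S$.} Since $X$
and $Y$ are applications, the hole is either disjoint from this redex or in a
position covered by $(\dagger)$. So the redex is present on both sides.
Contracting it gives $S'[X\sigma]$ and $S'[Y\sigma]$, with the same register,
for a surface context $S'$ and a possibly empty substitution $\sigma$.
\end{enumerate}
By Lemma~\ref{lem:diamond}, $C\pto^kV$ iff $C'\pto^{k-1}V$, and likewise for
$D$. So the induction hypothesis settles these cases.

Suppose that none of them applies. We show that neither side reaches a result by
proper steps. Let $T$ be $S[X]$ or $S[Y]$. Let $B$ be the body of the innermost
abstraction above the hole, or $T$ itself if there is none. All proper redexes
of $T$ lie in $B$. Changing the body of an abstraction creates no proper redex
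outside that body, so every proper reduction of $T$ stays inside $B$. Now $B$
has the following property:
\begin{quote}
it has a surface subterm $(\lambda\pi.P')N$, for some $P'$, in which the free
variables of $N$ are not bound by abstractions of $B$.
\end{quote}
A proper step in $B$ preserves this property. The contracted redex is neither
this binding nor inside $N$, because cases 1 and 2 fail. The binding is not
discarded, by $(\dagger)$. Finally $N$ is unchanged, because the step substitutes
only for variables bound in $B$. Thus every proper reduct of $T$ contains a
binding, and is not a result.
\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
If $C\to^*V$ and $V$ is a result, then $V$ is the only normal form of $C$.
Moreover, every maximal sequence of proper steps from $C$ is finite and ends
in~$V$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:diamond} and~\ref{lem:comm}, whenever $D\to E$ we have
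$D\pto^*V$ iff $E\pto^*V$. Hence $C\pto^*V$, and then $D\pto^*V$ for every
reduct $D$ of $C$. If $D$ is normal, this means $D=V$. The last claim follows by
iterating Lemma~\ref{lem:diamond}.
\end{proof}

\section{Expressive Power}

For bits $\vec c=c_1,\dots,c_n$ put $\widehat c=\bg[\bg c_1,\dots,\bg c_n]$, and
set $c_0=0$ and $c_{n+1}=1$.

\begin{definition}
A closed well-formed term $M$ is \emph{quantum relevant} if $[1,M\,\widehat c\,]$
reduces to a result for every $\vec c$.
\end{definition}

A \emph{circuit} $K$ on $r_1,\dots,r_m$ is a finite sequence of instructions
$(U,i_1,\dots,i_a)$, where $U$ is a gate symbol of arity $a$ and
$i_1,\dots,i_a\in\{1,\dots,m\}$ are distinct. Its operator $U_K$ applies the
gates $U_{r_{i_1},\dots,r_{i_a}}$ in order. Fix an effective enumeration
$(\mathbf K_i)$ of circuits.

\begin{definition}
A \emph{circuit family} generated by a set $\mathcal G$ of gates is a triple
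$(f,g,h)$ of computable functions such that $\mathbf K_{h(n)}$ is a circuit on
$r_1,\dots,r_{f(n)}$ with gates in $\mathcal G$, and $0\leq g(n,i)\leq n+1$ for
$1\leq i\leq f(n)$. It is \emph{finitely generated} if $\mathcal G$ is finite. A
term $M$ \emph{computes} the family if, for all $n$, all $\vec c\in\{0,1\}^n$
and all configurations $D$,
\[
[1,M\,\widehat c\,]\Downarrow D\iff
D=\Big[\,U_{\mathbf K_{h(n)}}\ket{r_1\mapsto c_{g(n,1)},\dots,
r_{f(n)}\mapsto c_{g(n,f(n))}},\ [r_1,\dots,r_{f(n)}]\,\Big].
\]
\end{definition}

Results are normal, so by Theorem~\ref{thm:unique} it is enough to exhibit, for
each $\vec c$, one reduction to the configuration on the right.

\subsection{Encoding Quantum Circuit Families}

\subsubsection{Classical Strength}
Fix closed well-formed terms $A_1,\dots,A_p$, called \emph{atoms}, which include
\[
\mathbf B=\lambda x.\lambda y.\lambda z.x(yz),\qquad
\mathbf C=\lambda x.\lambda y.\lambda z.xzy,\qquad
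\mathbf I=\lambda x.x.
\]
A \emph{program} is an expression built from atoms and classical variables by
application and by abstractions $\lambda x.P$ in which $x$ has exactly one free
occurrence in $P$. A \emph{combination} is a program built by application alone.

\begin{lemma}\label{lem:bci}
From a program $P$ one can compute a combination with the same free variables
that reduces to $P$ by $\lb$ steps.
\end{lemma}
\begin{proof}
For a combination containing $x$ exactly once, define
\[
[x]x=\mathbf I,\qquad
[x](PQ)=\begin{cases}
\mathbf C\,([x]P)\,Q&\text{if $x$ occurs in $P$,}\\
\mathbf B\,P\,([x]Q)&\text{if $x$ occurs in $Q$.}
\end{cases}
\]
By induction $[x]P\to^*\lambda x.P$, and every other variable keeps its number
of occurrences. Replace the abstractions in this way, innermost first.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $(P_n)$ be a computable sequence of programs, where the free variables of
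$P_n$ are among $z_1,\dots,z_n$. There is a closed well-formed term $M$ such
that $M\,\widehat c\to^*P_n\{\vec c/\vec z\}$, by $\lb$ and $\cb$ steps, for all
$n$ and all $\vec c\in\{0,1\}^n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:bci} we may assume that each $P_n$ is a combination. Put
$A_0=\lambda\bg x.\lambda\bg y.xy$. With new variables $a_0,\dots,a_p$, code
combinations as pure terms:
\[
\code{A_i}=a_i,\qquad\code{z_i}=z_i,\qquad\code{PQ}=a_0\,\code P\,\code Q.
\]
Given $\vec c$, send pure terms into the \Qc\ by Girard's translation
\[
x^\circ=x,\qquad(\lambda x.e)^\circ=\lambda\bg x.e^\circ,\qquad
(e\,e')^\circ=e^\circ\,\bg({e'}^\circ),
\]
with the exception that the free variables $a_i$ and $z_i$ go to $A_i$ and
$c_i$. A head step from $e$ to $e'$ becomes a $\cb$ step from $e^\circ$ to
${e'}^\circ$, since a head redex is not inside an argument. It follows that
\begin{equation}\label{eq:decode}
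e=_\beta\code P\quad\text{implies}\quad e^\circ\to^*P\{\vec c/\vec z\}.
\end{equation}
Indeed, use induction on $P$. For an atom or a variable, apply
Fact~\ref{fact:head}. For $P=QQ'$, the same fact gives pure terms
$e_1=_\beta\code Q$ and $e_2=_\beta\code{Q'}$ with
$e^\circ\to^*A_0\,\bg e_1^\circ\,\bg e_2^\circ\to^*e_1^\circ\,e_2^\circ$, and the
induction hypothesis applies to both.

By Fact~\ref{fact:kleene} there is a closed pure $G$ with
$G\,\overline n=_\beta\lambda a_0\dots a_p\,z_1\dots z_n.\code{P_n}$ for all
$n$. Define pure terms
\[
k_0=\lambda u.G\,u\,a_0\cdots a_p,\qquad
k_{i+1}=\lambda u.k_i\,(\suc\ u)\,z_{i+1}.
\]
Then $k_n\,\zero=_\beta G\,\overline n\,a_0\cdots a_p\,z_1\cdots z_n
=_\beta\code{P_n}$. So it remains to build $k_n^\circ$ while reading the input.
Let
\begin{align*}
W&=\lambda\bg w.\lambda\bg k.\lambda l.\;l\;
\bg\big(\lambda\bg z.\,w\,\bg w\;
\bg(\lambda\bg u.\,k\,\bg(\suc^\circ\,\bg u)\,\bg z)\big)\;
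\bg(k\,\bg\zero^\circ),\\
M&=\lambda\bg l.\,W\,\bg W\,\bg k_0^\circ\;l.
\end{align*}
The term $M$ does not depend on $n$ or $\vec c$. It is well formed by
Lemma~\ref{lem:wf}, since its only linear binder outside the atoms is the
$\lambda l$ of $W$. Unfolding the definition of lists gives, for $i<n$,
\begin{align*}
W\,\bg W\,\bg k_i^\circ\;[\bg c_{i+1},\dots,\bg c_n]&\to^*
W\,\bg W\,\bg k_{i+1}^\circ\;[\bg c_{i+2},\dots,\bg c_n],\\
W\,\bg W\,\bg k_n^\circ\;[\,]&\to^*k_n^\circ\,\bg\zero^\circ.
\end{align*}
Hence $M\,\widehat c\to^*(k_n\,\zero)^\circ$, and \eqref{eq:decode} finishes the
proof.
\end{proof}

\subsubsection{The Result}

\begin{theorem}\label{thm:circ-calc}
Every finitely generated circuit family is computed by a quantum relevant term.
\end{theorem}
\begin{proof}
Let the finite set $\mathcal G$ generate $(f,g,h)$. Take as atoms
$\mathbf B,\mathbf C,\mathbf I,0,1,[\,]$ and
\begin{gather*}
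\mathbf{cons}=\lambda v.\lambda t.\lambda\bg x.\lambda\bg y.x\,v\,t,\qquad
\mathbf{alloc}=\lambda b.\new b,\\
\mathbf{gate}_U=\lambda k.\lambda x_1\dots\lambda x_a.
(\lambda\tup{y_1,\dots,y_a}.k\,y_1\cdots y_a)(U\tup{x_1,\dots,x_a})
\end{gather*}
for each $U\in\mathcal G$, where $a$ is the arity of $U$. To a circuit $K$ on
$r_1,\dots,r_m$ associate a program $T_K$ in which each of $x_1,\dots,x_m$ has
exactly one free occurrence:
\begin{align*}
T_{\mathrm{empty}}&=\mathbf{cons}\;x_1\,(\cdots(\mathbf{cons}\;x_m\,[\,])\cdots),\\
T_{(U,i_1,\dots,i_a)K}&=\mathbf{gate}_U\,
(\lambda x_{i_1}\dots\lambda x_{i_a}.T_K)\;x_{i_1}\cdots x_{i_a}.
\end{align*}
For distinct quantum variables $q_1,\dots,q_a$ we have
\[
[\Qr,\mathbf{gate}_U\,L\,q_1\cdots q_a]\to^*
[U_{q_1,\dots,q_a}\Qr,\,L\,q_1\cdots q_a].
\]
So, by induction on $K$,
\begin{equation}\label{eq:run}
[\Qr,T_K\{\vec r/\vec x\}]\to^*[U_K\Qr,[r_1,\dots,r_m]].
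\end{equation}

Let $K=\mathbf K_{h(n)}$ and $m=f(n)$. Let $P_n$ be $T_K$ with
$\mathbf{alloc}\;z_{g(n,i)}$ substituted for each free $x_i$, where $z_0$ and
$z_{n+1}$ stand for the atoms $0$ and $1$. The sequence $(P_n)$ is computable,
so Proposition~\ref{prop:uniform} supplies a term $M$. Programs have no $\bg$
outside atoms, so all the allocations can be performed first:
\[
[1,M\,\widehat c\,]\to^*[1,P_n\{\vec c/\vec z\}]\to^*
\big[\ket{r_1\mapsto c_{g(n,1)},\dots,r_m\mapsto c_{g(n,m)}},\
T_K\{\vec r/\vec x\}\big].
\]
By~\eqref{eq:run} this reduces to the required result. Thus $M$ is quantum
relevant, and it computes the family by Theorem~\ref{thm:unique}.
\end{proof}

\subsection{From the \Qc\ to Circuits}

\begin{theorem}\label{thm:calc-circ}
Every quantum relevant term $M$ computes a circuit family generated by the
finitely many gates that occur in $M$.
\end{theorem}
\begin{proof}
Given $n$, introduce symbols $b_0,\dots,b_{n+1}$ and treat them as bit
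constants. Replace $0$ by $b_0$ and $1$ by $b_{n+1}$ in $M$, and apply the
resulting term to $\bg[\bg b_1,\dots,\bg b_n]$. Now contract the leftmost proper
redex repeatedly, keeping a record instead of a register:
\begin{itemize}
\item at a step $\new{b_j}\to r$, record $\iota(r)=j$;
\item at a step on $U\tup{q_1,\dots,q_a}$, append $U_{q_1,\dots,q_a}$ to an
initially empty sequence $K$.
\end{itemize}
This procedure is effective. It needs only the arities of the gates of $M$, and
no other gate ever appears.

No rule distinguishes $0$ from $1$ except in its effect on the register. So, for
every $\vec c$, the substitution $b_j\mapsto c_j$ preserves and reflects proper
redexes, and turns the run into a maximal sequence of proper steps from
$[1,M\,\widehat c\,]$. After each step its register is
\[
U_K\bigotimes_r\ket{r\mapsto c_{\iota(r)}},
\]
with $K$ and $\iota$ as recorded so far. This holds by induction, because adding
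a fresh qubit commutes with the earlier gates.

Since $M$ is quantum relevant, Theorem~\ref{thm:unique} shows that the sequence
ends in a result. Hence the symbolic run halts. A list of quantum variables
contains no bit constant, so the final symbolic term is that list. By
Lemma~\ref{lem:sr} it contains every allocated variable exactly once. Rename
these variables $r_1,\dots,r_m$ in the order of the list. Put $f(n)=m$, put
$g(n,i)=\iota(r_i)$ for $1\leq i\leq m$ and $g(n,i)=0$ otherwise, and let $h(n)$
be an index of $K$. These functions are total and computable, and by
Theorem~\ref{thm:unique} the term $M$ computes $(f,g,h)$.
\end{proof}

\section{On the Commutative Rules}

Theorem~\ref{thm:unique} does not extend to arbitrary normal forms. Consider the
well-formed term
\[
\lambda a.\lambda b.\big((\lambda\tup{x,y}.\tup{x,y})\,a\big)
\big((\lambda\tup{u,v}.\tup{u,v})\,b\big).
\]
Applying $\rl{r.cm}$ and then $\rl{l.cm}$, or $\rl{l.cm}$ and then $\rl{r.cm}$,
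gives respectively
\begin{gather*}
\lambda a.\lambda b.\big(\lambda\tup{x,y}.
(\lambda\tup{u,v}.\tup{x,y}\tup{u,v})\,b\big)\,a,\\
\lambda a.\lambda b.\big(\lambda\tup{u,v}.
(\lambda\tup{x,y}.\tup{x,y}\tup{u,v})\,a\big)\,b.
\end{gather*}
These terms are normal and distinct. So the confluence statements of
\cite[Section~4.2]{DMZ07} fail for the rules printed there. The equivalence is
unaffected, because it needs uniqueness only for configurations that reach a
result.

\section{Conclusion and Further Work}

Theorems~\ref{thm:circ-calc} and~\ref{thm:calc-circ} give both directions of the
equivalence of~\cite{DMZ07}, with exact equality of registers and for every
order of reduction. The proof also shows that a quantum relevant term never
needs a commutative step to reach its result.

We have not estimated the overhead of the enumerator. A natural next question is
whether an efficient self-interpreter in its place gives an equally short proof
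of a correspondence with polynomial time bounds.

\end{document}
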